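\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\card}[1]{\left|#1\right|}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\title{Rosenhain curves and Legendre abelian varieties\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite field of odd characteristic, we determine which abelian
surfaces are isogenous to the Jacobian of a curve
$y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3)$. The trace must be
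divisible by $4$ and the number of points by $16$. This suffices apart
from an explicit list of exceptions, none of which is simple.
We also extend the theorem of Auer and Top on Legendre elliptic curves to
abelian varieties of any dimension. The extension holds with principal
polarizations up to dimension $3$, but not in dimension $4$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a power $q$ of it. If $q$ is a square, $r$ stands
for its square root that is $\equiv1\bmod4$. Varieties, morphisms and
polarizations are defined over $\F_q$ unless another field is named, and
$\sim$ denotes isogeny. An abelian variety $A$ of dimension $g\ge1$ has a
Frobenius endomorphism $\pi$, with characteristic polynomial
\[
  f_A=\prod_{i=1}^g(x^2-t_ix+q),\qquad -2\sqrt q\le t_i\le2\sqrt q .
\]
This polynomial determines $A$ up to isogeny \cite{Ta}. The condition
$\pi\ne-r$ is considered to hold whenever $q$ is not a square.

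A \emph{Rosenhain curve} of genus $g$ is a smooth projective curve with an
affine equation
\[
  y^2=x(x-1)(x-\lambda_1)\cdots(x-\lambda_{2g-1}),
\]
where the $\lambda_i\in\F_q\setminus\{0,1\}$ are distinct. We call $A$
\emph{Rosenhain isogenous} if it is isogenous to the Jacobian of such a
curve. For $g=1$ these are the Legendre elliptic curves. Auer and Top
\cite{AT} proved that an elliptic curve $E$ is isogenous to one of them
exactly when $4$ divides $\card{E(\F_q)}$ and $\pi\neq-r$. Later work of
Katz \cite{Ka} and of Ahmadi and Granger \cite{AG} refined this by counting
the parameters in an isogeny class. In genus $2$, Howe, Nart and
Ritzenthaler \cite{HNR} found all isogeny classes that contain a Jacobian,
with no condition on the equation, and Ohashi \cite{Oh} studied Rosenhain
forms of superspecial curves. Our main result settles the question of
Auer and Top in genus $2$, for all $q$ and all isogeny classes.

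\begin{theorem}\label{main}
Let $A/\F_q$ be an abelian surface, and write
$f_A=(x^2-sx+q)(x^2-tx+q)$ with real numbers $|s|\ge|t|$.
Then $A$ is Rosenhain isogenous if and only if
\[
  s+t\in4\Z,\qquad \card{A(\F_q)}\in16\Z,
\]
and none of the following holds.
\begin{itemize}
\item[\bf(a)] $|s-t|=4$.
\item[\bf(b)] $s=t$ and $t^2-4q\in\{-12,-16,-28\}$; or $s=t=0$ and
  $p\in\{3,7\}$.
\item[\bf(c)] $q$ is a square, $s=\pm2r$, $|t|<|s|$, and $(s-t)/4$ is
  squarefree.
\item[\bf(d)] $q$ is a square, $s,t\in\{\pm2r\}$, and either
  $-2r\in\{s,t\}$ or $q=9$.
\end{itemize}
In particular, the two congruences suffice when $A$ is simple.
\end{theorem}

Throughout Sections 2 and 3 we put $\alpha=(\pi+1)/2$. We call $A$
\emph{$2$-rational} if $A[2]\subseteq A(\F_q)$, that is, if
$\alpha\in\End(A)$. If moreover $\alpha\notin2\End(A)$, we call $A$ a
\emph{Legendre variety}. By \cite[Cor.~2.2]{AT2}, the Legendre varieties
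of dimension $1$ are the Legendre elliptic curves. (The idea of working
with $\alpha$ comes from that paper, where it is traced to remarks of
Lenstra.) Finally, $A$ is \emph{admissible} if all $(q+1-t_i)/4$ are
algebraic integers. For $g=1$ this means $\card{A(\F_q)}\in4\Z$. For $g=2$,
taking the sum and the product of the two numbers shows that it is
equivalent to the congruences in Theorem~\ref{main}. So the theorem of Auer
and Top is the case $g=1$ of our second result.

\begin{theorem}\label{alldim}
An abelian variety $A/\F_q$ is isogenous to a Legendre variety if and only
if it is admissible and $\pi\ne-r$. This variety can be chosen principally
polarized if every simple factor of $A$ has odd dimension or dimension $2$,
hence always if $\dim A\le3$. There is an example of dimension $4$ where it
cannot.
\end{theorem}

Theorem~\ref{alldim} is proved in Section~2 and Theorem~\ref{main} in
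Section~3. Section~4 shows that in genus $g\ge7$ most admissible classes
are not Rosenhain isogenous. For $3\le g\le6$ we do not determine the
Rosenhain isogenous classes. Section~5 treats Jacobians of genus $2$ curves
with rational $n$-torsion for $n\ge3$.

\section{Isogenies of Legendre varieties}

A bar denotes complex conjugation on $\Q[\pi]$. Thus $\bar\pi=q/\pi$, and
every Rosati involution restricts to this conjugation. We have
\begin{equation}\label{nu}
  \nu:=\alpha\bar\alpha=\frac{q+1+\pi+\bar\pi}{4},\qquad
  \alpha+\bar\alpha=2\nu-\frac{q-1}{2}.
\end{equation}

\begin{lemma}\label{integral}
$A$ is admissible if and only if $\alpha$ is integral over $\Z$.
\end{lemma}

\begin{proof}
By (\ref{nu}), $\alpha$ is integral if and only if $\nu$ is. The
eigenvalues of $(q+1)/2-\nu$ are the numbers $(q+1-t_i)/4$.
\end{proof}

\begin{lemma}\label{roots}
A root of unity $\zeta\equiv1\bmod2$ equals $\pm1$. If $A$ is admissible
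and supersingular, then $\pi^2=(-1)^{(q-1)/2}q$.
\end{lemma}

\begin{proof}
If $\zeta\ne-1$, all conjugates of the algebraic integer $(\zeta-1)/2$
have absolute value $<1$, so it is $0$. Now let $\varpi$ be a root of
$f_A$. Then $\varpi^2=\zeta q$ for a root of unity $\zeta$, and
$\varpi\equiv q\equiv1\bmod2$. Hence $\varpi^2=\pm q$. The integrality of
$(\varpi+1)/2$ forces $\varpi^2\equiv1\bmod4$.
\end{proof}

Let $A$ be an admissible surface, with $s,t$ as in Theorem~\ref{main}.
If $f_A$ has a repeated root, then $s=t$ or $s^2=4q$. A surface of
$p$-rank $0$ is supersingular, so Lemma~\ref{roots} and the list of traces
of elliptic curves \cite[Thm.~4.1]{Wa} leave three types.
\begin{itemize}
\item[(I)] $A\sim E^2$, where either $E$ is ordinary, or $t=0$ and
  $q\equiv3\bmod4$.
\item[(II)] $q$ is a square and $A\sim E_1\times E_2$, where $E_1$ has
  trace $s=\pm2r$ and $E_2$ is ordinary.
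\item[(III)] $s^2=t^2=4q$ and $q\equiv1\bmod4$.
\end{itemize}
All other admissible surfaces are covered by the next proposition. The
self-duality used in its proof is modelled on that of $\Z[\pi,\bar\pi]$ in
the work of Howe \cite{Ho1,Ho3}.

\begin{proposition}\label{squarefree}
Let $A$ be an admissible surface such that $f_A$ has no repeated root. Then
$A$ is isogenous to a principally polarized Legendre surface $X$. If
$|t_1-t_2|\ne4$, then $X$ can be chosen not to be a product of elliptic
curves.
\end{proposition}

\begin{proof}
Say $t_1>t_2$. The algebra $K=\Q[\pi]$ is a CM algebra of degree $4$. By
(\ref{nu}), the order $R=\Z[\nu,\alpha]$ has basis
$1,\nu,\alpha,\nu\alpha$ and is stable under conjugation. Let $\nu'$ be the
conjugate of $\nu$ in the quadratic ring $\Z[\nu]$, and put
$\xi=(\alpha-\bar\alpha)(\nu-\nu')$. Both steps of the tower
$\Z\subset\Z[\nu]\subset R$ are monogenic, so the trace dual of $R$ is
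$\xi^{-1}R$. As $\bar\xi=-\xi$, the form $\Tr_{K/\Q}(\xi^{-1}x\bar y)$ on
$R$ is alternating and unimodular.

Define $\varphi_1,\varphi_2:K\to\C$ by letting $\pi_i=\varphi_i(\pi)$ be
the root of $x^2-t_ix+q$ with
\[
  \operatorname{Im}\pi_1>0>\operatorname{Im}\pi_2 .
\]
Both $\varphi_i(\xi)$ have positive imaginary part. So our form is, up to
sign, a Riemann form on $\C^2/(\varphi_1,\varphi_2)(R)$. This gives a
principally polarized surface with an action of $R$, on which the Rosati
involution is conjugation. Having complex multiplication, it is defined,
together with these structures, over a number field $L$ over which it has
good reduction everywhere \cite{ST}. We may assume $\pi_1,\pi_2\in L$.

We claim that some prime of $L$ divides both $\pi_1$ and $\pi_2$.
Otherwise $\pi_2$, which divides $q=\pi_1\bar\pi_1$, divides $\bar\pi_1$.
The algebraic integer $\bar\pi_1/\pi_2$ then has all its conjugates on the
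unit circle, so it is a root of unity. Since
$\bar\pi_1\equiv\pi_2\equiv1\bmod2$, Lemma~\ref{roots} gives
$\bar\pi_1=\pm\pi_2$. The plus sign contradicts $t_1\ne t_2$. The minus
sign is impossible because both numbers have negative imaginary part.

Let $(X,\mu)$ over $\bar\F_p$ be the reduction at such a prime. Then $\pi$
is nilpotent on the tangent space of $X$, and
$T_\ell X\simeq R\otimes\Z_\ell$ for $\ell\ne p$. We show that $\pi\in R$
has the same kernel as the relative Frobenius $\Fr:X\to X^{(q)}$.

Write $R\otimes\Z_p=R_0\times R_1\times R'$, collecting the local factors
in which $\pi$, respectively $\bar\pi$, respectively neither is a unit.
The $p$-divisible group of $X$ splits accordingly as
$G_0\times G_1\times G'$, with heights equal to the ranks of these rings.
The tangent space of $G_0$ vanishes, so $G_0$ is \'etale and both kernels
are trivial on it. The polarization makes $G_1$ dual to $G_0$, so on $G_1$
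both kernels equal $G_1[q]$.

Suppose $R'\ne0$. By Lemma~\ref{roots}, $A$ is not supersingular, so it has
$p$-rank $1$, and the three heights are $1,1,2$. The algebra $R'\otimes\Q$
acts faithfully, up to isogeny, on the local-local part of $A[p^\infty]$,
whose geometric endomorphism algebra is a division algebra. Hence
$R'\otimes\Q$ is a quadratic field. It cannot act on a group of height $1$,
so $G'$ has no \'etale part. Being self-dual, $G'$ is therefore a formal
group of dimension $1$, and it has only one subgroup scheme of order $q$.
Both kernels have order $q$ on $G'$, because $\deg\pi=\deg\Fr=q^2$. So they
agree on $G'$ too.

It follows that $\pi=u\circ\Fr$ for an isomorphism $u:X^{(q)}\to X$. This
isomorphism respects the polarizations, as $\pi^*\mu=q\mu=\Fr^*\mu^{(q)}$.
Since $(X,\mu)$ has finitely many automorphisms, $u$ defines an effective
descent datum. We obtain a model of $(X,\mu)$ over $\F_q$ with Frobenius
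endomorphism $\pi$. From $T_2X\simeq R\otimes\Z_2$ and
$\alpha\in R\setminus2R$ we see that $X\sim A$ and that $X$ is Legendre.

Finally, suppose $X\simeq E_1\times E_2$, where $E_i$ has trace $t_i$.
Then $m=(t_1-t_2)/4$ is an integer, and $\eta=\nu-(q+1+t_2)/4\in R$ acts
as $(m,0)$. If $m\neq1$, then $\eta$ kills $X[\ell]$ for a prime
$\ell\mid m$. For $\ell\ne p$ this means $\eta\in\ell R$. For $\ell=p$ we
have $t_1\equiv t_2\bmod p$, so $R'=0$. The Tate module of the \'etale
group $G_0$ is $R_0$, as it is in characteristic $0$. So the component of
$\eta=\bar\eta$ in $R_0$ is divisible by $p$, and by conjugation so is its
component in $R_1$. Again $\eta\in\ell R$. This is absurd, since $1,\nu$
are part of a basis of $R$.
\end{proof}

Howe \cite{Ho2} showed that a simple abelian variety is isogenous to a
principally polarized one if its dimension is odd or $\Q(\pi)$ is totally
real. We need a version of this that preserves the $2$-torsion.

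\begin{proposition}\label{odd}
Let $A$ be simple and admissible. If $K=\Q(\pi)$ is totally real or
$\dim A$ is odd, then $A$ is isogenous to a principally polarized
$2$-rational variety.
\end{proposition}

\begin{proof}
By \cite[Thm.~3.13]{Wa} we may assume that the ring of integers $\cO$ of
$K$ acts on $A$. Call a prime $\fl\nmid p$ of $\cO$ \emph{inert} if
$\bar\fl=\fl$ and conjugation is nontrivial on $\cO/\fl$. For a
polarization $\mu$, the prime-to-$p$ part $G$ of $\ker\mu$ is a finite
$\cO$-module. We first arrange that $G$ has even length at every inert
prime.

If $K$ is totally real there are no inert primes. Otherwise $K$ is a CM
field with real subfield $K^+$. Then $\dim A=d\,[K^+:\Q]$, where $d$ is the
rank of $T_\ell A$ over $\cO\otimes\Z_\ell$, and both factors are odd. So
$-1$ fails to be a local norm for $K/K^+$ at an odd number of infinite
places. By the product formula it also fails at some finite prime
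$\mathfrak r$, which must be ramified. By class field theory, there is
$c\in K^{+*}$ with prescribed local norm symbols, almost all trivial, at
the places other than $\mathfrak r$. Take $c$ totally positive, with odd
valuation at exactly those inert primes where $G$ has odd length. After
multiplying by a square, $c\in\cO$. Passing from $\mu$ to the polarization
$\mu c$ increases the length at $\fl$ by $d\,v_\fl(c)$, which makes it even.

The module $G$ carries a perfect alternating pairing $e$ with
$e(ax,y)=e(x,\bar ay)$. A polarization descends to the quotient by any
isotropic subgroup scheme of its kernel \cite[\S23]{Mu}. Let $H$ be maximal
among the isotropic submodules of $G$. Then $W=H^\perp/H$ has no nonzero
isotropic submodule, and it has even length at every inert prime. We claim
that $W=0$.

Each simple submodule $\cO x\simeq\cO/\fl$ of $W$ is nondegenerate. So it
is an orthogonal summand, and $\bar\fl=\fl$. If conjugation were trivial on
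$\cO/\fl$, we would have $e(b^2x,x)=e(bx,bx)=1$ for all $b\in\cO$. Squares
generate a finite field additively, so $\cO x$ would be isotropic. Hence
$\fl$ is inert. The $\fl$-part of $W$ is thus a vector space over
$\cO/\fl$, on which $e$ is the trace of a skew-hermitian form. Over a
finite field such a form has a nonzero isotropic vector as soon as the
dimension is at least $2$. So the dimension is $1$, contrary to its being
even. This proves the claim.

Thus $\mu$ descends to a polarization of $p$-power degree on $A/H$, and
$\alpha\in\cO$ acts on $A/H$. If this polarization is not principal, take
a simple subgroup scheme $N$ of its kernel. If $N$ is \'etale or
multiplicative, it has no nonzero map to its Cartier dual, so it is
isotropic. Otherwise $N$ is the kernel of Frobenius on the additive group.
All pairings on that group scheme are symmetric and $p$ is odd, so $N$ is
again isotropic. Dividing by $N$ lowers the degree and does not change the
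$2$-torsion, and we conclude by induction.
\end{proof}

\begin{proposition}\label{walk}
A principally polarized $2$-rational variety $X$ with $\pi\ne-r$ is
isogenous to a principally polarized Legendre variety.
\end{proposition}

\begin{proof}
Let $T=T_2X$, with its perfect symplectic form $\langle\ ,\ \rangle$. We
may assume $\alpha T\subseteq2T$. If $\pi$ were a scalar on $T$, it would
equal $r$, and $\alpha$ would be an odd integer. So there is $v\in T$ with
$\alpha v\notin\Q_2v$. Choose $w$ with
$\langle w,v\rangle=0\ne\langle w,\alpha v\rangle$, and a Lagrangian
subspace $U$ of $T\otimes\Q_2$ containing $v$ and $w$. Then
$\alpha v\notin U$.

The lattice $T_j=T+2^{-j}(T\cap U)$ is self-dual for
$2^j\langle\ ,\ \rangle$, and $2T_j\subseteq T_{j-1}\subseteq T_j$. For
large $j$ we have $2^{-j}\alpha v\notin T+U$. So there is a least $j\ge1$
with $\alpha T_j\not\subseteq2T_j$, and for this $j$
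\[
  \alpha T_j\subseteq\tfrac12\alpha T_{j-1}\subseteq T_{j-1}\subseteq T_j .
\]
In particular $T_j/T$ is a Frobenius-stable maximal isotropic subgroup of
$X[2^j]$. The quotient of $X$ by it is principally polarized and has Tate
module $T_j$. It is therefore Legendre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alldim}]
A Legendre variety is admissible by Lemma~\ref{integral}, and it has
$\pi\ne-r$ because $(1-r)/2$ is even. Conversely, let $A$ be admissible
with $\pi\ne-r$. For a simple factor $B$ of $A$, the space
$T_2B\otimes\Q_2$ is free over $\Q(\pi_B)\otimes\Q_2$. Hence $B$ is
isogenous to a variety whose $2$-adic Tate module is free over
$\Z[\alpha_B]\otimes\Z_2$. This variety is $2$-rational. It is Legendre
unless $\alpha_B\in2\Z$, that is, unless $\pi_B=-r$. A product of
$2$-rational varieties is Legendre as soon as one factor is, so the first
assertion follows.

Now suppose each $B$ has odd dimension or dimension $2$. Types (I) and
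(II) are not simple, and in type (III) $\pi$ is real. So
Proposition~\ref{squarefree} or~\ref{odd} applies to each $B$. Taking the
product and using Proposition~\ref{walk} gives the second assertion.

For the example we use a criterion of Howe
\cite[Cor.~11.4, Prop.~11.5]{Ho1}. Let $A$ be simple and ordinary, and put
$K=\Q(\pi)$. Suppose that no finite prime ramifies in $K/K^+$ and that all
primes dividing $\pi-\bar\pi$ split. Then
$N_{K/\Q}(\pi-\bar\pi)=M^2$ with $M$ a positive integer, and $A$ is
isogenous to a principally polarized variety if and only if the middle
coefficient of $f_A$ is $\equiv M\bmod q$.

Take $q=173$, $P=x^2-13x-1$ and
\[
  h=P\cdot(x^2-11x+30)+x^2=x^4-24x^3+173x^2-379x-30 .
\]
Let $w_1<0$ and $w_2>13$ be the roots of $P$. The signs of $h$ at
$w_1,0,5,10,w_2$ alternate, and $h(w_1)h(w_2)=(w_1w_2)^2=1$. So if
$h(z)=0$, then $z$ is totally real and $\varepsilon=P(z)$ is a totally
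negative unit. An integer root would satisfy $P(z)=-1$, so $z\in\{0,13\}$,
but these are not roots. Since $h\equiv x(x^3+x+1)\bmod2$, it follows that
$h$ is irreducible.

Put $\pi=2z-13+2\sqrt\varepsilon$. Then $\pi\bar\pi=173$ and $(\pi+1)/2$ is
integral. The minimal polynomial of $\pi$ has degree $8$, and its middle
coefficient is congruent modulo $173$ to
\[
  N_{\Q(z)/\Q}(4z-26)=256\,h(13/2)=2512\equiv-256 .
\]
By Honda--Tate theory, $\pi$ belongs to a simple ordinary admissible
fourfold. From $h\equiv(x^2-1)^2-P\bmod8$ we see that the unit
$\varepsilon$ is a square modulo $8$. Hence $K=K^+(\sqrt\varepsilon)$ is
unramified over $K^+$ at all finite primes and split above $2$. Since
$\pi-\bar\pi=4\sqrt\varepsilon$, the criterion applies with $M=256$. As
$256\not\equiv-256\bmod173$, no variety in this class is principally
polarized.
\end{proof}

\section{Isogenies of Rosenhain curves of genus two}

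\begin{lemma}\label{criterion}
A curve $C/\F_q$ of genus $2$ is a Rosenhain curve if and only if its
Jacobian $J$ is a Legendre variety.
\end{lemma}

\begin{proof}
The points of order $2$ on $J$ correspond to the pairs of Weierstrass
points. So $J$ is $2$-rational exactly when all six Weierstrass points are
rational, and we may assume that $C$ is given by
$y^2=\prod_{i=1}^5(x-a_i)$ with $a_i\in\F_q$. The descent map
$(x-a_i)_i:J(\F_q)\to(\F_q^*/\F_q^{*2})^5$ has kernel $2J(\F_q)$, see
\cite{Sf}. On the class of $(a_j,0)-\infty$, its coordinates are the
$a_j-a_i$ with $i\ne j$ and their product. Therefore $\pi=1$ on $J[4]$ if
and only if all differences $a_j-a_i$ are squares.

Twisting by a non-square $\delta$ replaces $a_i$ by $\delta a_i$ and $\pi$
by $-\pi$. Hence $\pi=-1$ on $J[4]$ if and only if all the differences are
non-squares. In other words, $J$ is Legendre if and only if some difference
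is a square. A Rosenhain equation has the difference $1-0$. Conversely, if
$a_2-a_1=c^2$, the substitution $(x,y)\mapsto(a_1+c^2x,c^5y)$ produces a
Rosenhain equation.
\end{proof}

By a theorem of Weil \cite[Thm.~1.3]{HNR}, a principally polarized surface
over $\F_q$ is exactly one of the following: the Jacobian of a curve over
$\F_q$, a polarized product of two elliptic curves over $\F_q$, or the Weil
restriction of a polarized elliptic curve over $\F_{q^2}$. In the last case
the group of rational points has two generators, so the surface is not
$2$-rational. With Lemma~\ref{criterion} we obtain:
\begin{itemize}
\item[$(*)$] A surface is Rosenhain isogenous if and only if it is
isogenous to a principally polarized Legendre surface which is not a
polarized product over $\F_q$.
\end{itemize}

We recall how elliptic curves are glued; see \cite{Kn} and
\cite[\S3]{HNR}. Let $\psi:E_1[m]\to E_2[m]$ be an isomorphism of group
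schemes that inverts the Weil pairing (an \emph{anti-isometry}). Then $m$
times the product polarization descends to a principal polarization on
\[
  X_\psi=(E_1\times E_2)/\operatorname{graph}(\psi).
\]
The curves $E_i$ embed in $X_\psi$ and meet in their $m$-torsion. Every
principally polarized surface that is not simple arises in this way.
Moreover, $X_\psi$ is $2$-rational if and only if both $E_i$ are
$2$-rational and $\psi$ commutes with $\alpha$.

The following lemma is close to the computations in \cite[\S8]{HNR}.

\begin{lemma}\label{ptorsion}
{\bf(a)} If $q$ is a square and $E_1,E_2$ have Frobenius $r$ and $-r$, then
$E_1[p]\not\simeq E_2[p]$.

{\bf(b)} If $q\equiv3\bmod4$ and $E$ is supersingular, there is no
anti-isometry $E[p]\to E[p]$.
\end{lemma}

\begin{proof}
The Dieudonn\'e module $D$ of a supersingular elliptic curve $E$ satisfies
$FD=VD$ and $F^2D=pD$. The module of $E[p]$ is the $\F_q$-plane $D/pD$.
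Both $F$ and $V$ map the line $\Lambda=D/FD$ bijectively onto the line
$FD/pD$. So the bijection $\tau=V^{-1}F$ of $\Lambda$ depends only on
$E[p]$. It is induced by $F^2/p$, and it is semilinear for
$a\mapsto a^{p^2}$.

(a) If $q=p^{2k}$, then $\tau^k$ is multiplication by $\pi/p^k=\pm1$. The
two curves give opposite signs.

(b) An automorphism of $E[p]$ acts on $\Lambda$ by some $a\in\F_q^*$, and
hence on $FD/pD$ by $a^p$. It commutes with $\tau$, so
$a\in\F_{p^2}\cap\F_q=\F_p$, and its determinant is $a^2$. The Weil pairing
gives a nondegenerate alternating form on $D/pD$, so an anti-isometry has
determinant $-1$. But $-1$ is not a square in $\F_p$.
\end{proof}

We now treat types (I) and (II). The corresponding results for arbitrary
Jacobians are Theorems 2.3 and 2.2 of \cite{HNR}; the latter is due to
McGuire and Voloch. The role of the discriminants $-3,-4,-7$ goes back to
Hayashida and Nishi \cite{HN} and to Serre.

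\begin{proposition}\label{typeI}
Let $A$ be admissible of type {\rm(I)}. Put $\Delta=(t^2-4q)/4$ if $A$ is
ordinary, and $\Delta=-p$ if $t=0$. Then $A$ is Rosenhain isogenous if and
only if $\Delta\notin\{-3,-4,-7\}$.
\end{proposition}

\begin{proof}
Let $\cO\subset\Q(\pi)$ be the order of discriminant $\Delta$. It is
maximal at $p$, and it contains $\Z[\alpha]$ with index a power of $p$. The
endomorphism ring of a curve of trace $t$ is maximal at $p$, and exactly
$h(\cO)$ such curves have endomorphism ring $\cO$, where $h$ denotes the
class number (\cite[Thms.~4.2, 4.5]{Wa}, \cite[\S4]{Sch}). For these curves
$\alpha$ is not a scalar on the $2$-torsion, which is therefore free of
rank $1$ over $\cO/2\cO$.

Suppose $\Delta\notin\{-3,-4,-7\}$. We choose such curves $E_1,E_2$ and an
$\cO$-linear isomorphism $\psi:E_1[2]\to E_2[2]$ that does not come from an
isomorphism $E_1\to E_2$. If $h(\cO)>1$, take $E_1\not\simeq E_2$. If
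$h(\cO)=1$, then $\cO/2\cO\not\simeq\F_2\times\F_2$; otherwise $\Delta$
would be odd and $\cO$ would contain an element of norm $2$, forcing
$\Delta=-7$. So $\cO/2\cO$ has a unit other than $1$. As $\cO^*=\{\pm1\}$,
we can take $E_1=E_2$ and let $\psi$ be this unit.

The map $\psi$ commutes with $\pi$ and $\alpha$, and it is automatically an
anti-isometry. So $X_\psi$ is $2$-rational. It is Legendre because its
subvariety $E_1$ is. Suppose it is a polarized product $F_1\times F_2$. The
two components of the embedding $E_i\to F_1\times F_2$ have degrees adding
up to $2$. By injectivity, both have degree $1$. If $u_i:E_i\to F_1$ is the
first component, then $\psi$ is the restriction of $u_2^{-1}u_1$, contrary
to its choice. By $(*)$, $A$ is Rosenhain isogenous.

Now let $\Delta\in\{-3,-4,-7\}$, so that $\cO$ is a principal ideal domain.
Let $X_\psi\sim A$ be $2$-rational, glued from $E_1$ and $E_2$ along their
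$m$-torsion. The rings $\End(E_i)$ contain $\alpha$ and are maximal at $p$,
so they equal $\cO$. Thus we may assume $E_1=E_2=E$.

We claim that $\psi$ is induced by some $\beta\in\cO$. For a prime
$\ell\ne p$, the group $E[\ell^k]$ is free of rank $1$ over
$\cO/\ell^k\cO$, and $\psi$ commutes with the generator $\alpha$ of this
ring. If $p\mid m$, then $\psi$ restricts to an anti-isometry of $E[p]$, so
$E$ is ordinary by Lemma~\ref{ptorsion}(b). In that case
$\End(E[p^k])=(\Z/p^k\Z)^2=\cO/p^k\cO$. The claim follows from the Chinese
remainder theorem.

Hence $(x,y)\mapsto(mx,y-\beta x)$ induces an isomorphism
$X_\psi\simeq E^2$. The principal polarization then corresponds to a
positive definite hermitian matrix
$\left(\begin{smallmatrix}a&b\\ \bar b&c\end{smallmatrix}\right)$ over
$\cO$ of determinant $1$. Choose the basis of $\cO^2$ such that $a$ is
minimal, so $a\le c$. The squared covering radius of $\cO\subset\C$ is
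$1/3$, $1/2$ or $4/7$, so we can also arrange $|b|^2\le4a^2/7$. Then
$1=ac-|b|^2\ge3a^2/7$, whence $a=1$, $b=0$ and $c=1$. So $X_\psi$ is a
polarized product, and $A$ is not Rosenhain isogenous.
\end{proof}

\begin{proposition}\label{typeII}
Let $A$ be admissible of type {\rm(II)}. Then $A$ is Rosenhain isogenous if
and only if $d=(s-t)/4$ is not squarefree.
\end{proposition}

\begin{proof}
Put $\rho=s/2$ and $\theta=(\pi-\rho)/2$. Then $\alpha-\theta=(\rho+1)/2$
is an integer, and $p\nmid d$. On a curve of trace $s$ we have $\theta=0$.
On a curve of trace $t$ the characteristic equation of $\theta$ is
\[
  \theta^2+2d\,\theta+\rho d=0 .
\]

Let $X_\psi\sim A$ be $2$-rational and not a polarized product. It is glued
from curves $E_1,E_2$ of traces $s,t$ along their $m$-torsion, with $m>1$.
We have $p\nmid m$, because only $E_2$ is ordinary. As $\psi$ commutes with
$\theta$, this endomorphism kills $E_2[m]$. So $m^2$ divides its degree
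$\rho d$, and hence $m^2\mid d$.

Conversely, let $\ell$ be a prime with $\ell^2\mid d$. Then $\theta/\ell$
is integral, and by \cite[Thm.~4.2]{Wa} we may choose $E_2$ with
$\End(E_2)=\Z[\theta/\ell]$. On both $E_1[\ell]$ and $E_2[\ell]$ we have
$\theta=0$ and $\pi=\rho$. So any anti-isometry $\psi$ between these groups
is defined over $\F_q$, and $X_\psi$ is $2$-rational. Its only elliptic
subgroups are $E_1$ and $E_2$, which meet nontrivially, so it is not a
product.

Suppose $\alpha\in2\End(X_\psi)$. Restricting to $E_1$ shows that
$(\rho+1)/2$ is even, so $\theta/2\in\End(X_\psi)$. This endomorphism
vanishes on $E_1$, hence on $E_2[\ell]$. Then
$\theta/(2\ell)\in\End(E_2)$, which is false. So $X_\psi$ is Legendre, and
$(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{criterion} and~\ref{integral} the congruences are necessary,
so let $A$ be admissible. If $A$ is simple, it is Rosenhain isogenous by
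Theorem~\ref{alldim} and $(*)$.

If $|s-t|=4$, then $s$ and $t$ are integers $\equiv q+1\bmod4$, and
$\nu-(q+1+t)/4$ is, up to sign, a nontrivial idempotent. It acts on every
$2$-rational surface in the class and is fixed by the Rosati involution. So
all principally polarized $2$-rational surfaces in the class are polarized
products. This gives exception (a). By Proposition~\ref{squarefree} and
$(*)$, there is no other exception when $f_A$ has no repeated root.

For types (I) and (II), Propositions~\ref{typeI} and~\ref{typeII} give
exactly the exceptions (b) and (c). It remains to consider type (III). If
$q$ is not a square, then $f_A=(x^2-q)^2$ and $A$ is simple. So let $q$ be
a square.

If $s=t=-2r$, then $\pi=-r$ and no surface in the class is Legendre. If
$s=t=2r$, every surface in the class is Legendre. By
\cite[Thm.~1.2]{HNR} (this case is due to Serre), the class then contains
a Jacobian if and only if $q\ne9$.

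Finally let $s=-t$, and let $X_\psi\sim A$ be $2$-rational, glued along
$m$-torsion. On the two elliptic curves $\alpha$ acts as $(1+r)/2$ and
$(1-r)/2$. Since $\psi$ commutes with $\alpha$, we get $m\mid r$.
Lemma~\ref{ptorsion}(a) now forces $m=1$, so $X_\psi$ is a polarized
product. This accounts for (d).
\end{proof}

As an illustration, take $q=5$. The admissible pairs $\{s,t\}$ are
$\{2,-2\}$, $\{2,2\}$, $\{-2,-2\}$ and $\{\pm2\sqrt5\}$. The first is
excluded by (a) and the next two by (b). The last belongs to $y^2=x^5-x$,
the only Rosenhain curve of genus $2$ over $\F_5$.

\section{Some statistics in higher genus}

In large genus there are too few Rosenhain curves for a statement like
Theorem~\ref{main} to hold. The count below is a crude form of that of
DiPippo and Howe \cite{DH}.

\begin{proposition}
Fix $g\ge7$. Among the admissible isogeny classes of dimension $g$ over
$\F_q$, the proportion of Rosenhain isogenous ones is
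$O(q^{-(g^2-7g+4)/4})$. In particular it tends to $0$ as $q\to\infty$.
\end{proposition}

\begin{proof}
The monic real polynomials of degree $g$ with $g$ distinct roots in
$(-\frac14,\frac14)$ form a nonempty open set, which contains a box.
Multiplying the roots by $\sqrt q$ gives a box whose sides are
proportional to $q^{i/2}$, for $1\le i\le g$. For large $q$ it contains
$\gg q^{g(g+1)/4}$ integral polynomials.

Take $c\in\{0,2\}$ with $c\equiv q+1\bmod4$. Given such a polynomial, with
roots $u_i$, put $t_i=c+4u_i$. Then $|t_i|<2\sqrt q$. When the other
coefficients are fixed, $p$ divides $\prod t_i$ for only one residue class
of the constant term. In all other cases $\prod(x^2-t_ix+q)$ has middle
coefficient prime to $p$. By Honda--Tate theory it then belongs to an
ordinary isogeny class, which is admissible. So there are
$\gg q^{g(g+1)/4}$ admissible classes, against at most $q^{2g-1}$ Rosenhain
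curves.
\end{proof}

\section{An analogue in higher level}

The same arguments determine the Jacobians with rational $n$-torsion.

\begin{theorem}
Let $n\ge3$ be prime to $p$, and let $A,s,t$ be as in Theorem~\ref{main}.
Then $A$ is isogenous to a Jacobian $J$ with $J[n]\subseteq J(\F_q)$ if and
only if $n\mid q-1$, the numbers $(q+1-s)/n^2$ and $(q+1-t)/n^2$ are
algebraic integers, and none of the following holds.
\begin{itemize}
\item[\bf(a)] $|s-t|=n^2$.
\item[\bf(b)] $s=t$ and $(t^2-4q)/n^2\in\{-3,-4,-7\}$.
\item[\bf(c)] $s^2=4q>t^2$ and $(s-t)/n^2$ is squarefree.
\item[\bf(d)] $q=9$ and $s=t=-6$.
\end{itemize}
\end{theorem}

\begin{proof}
This time put $\alpha=(\pi-1)/n$. It is an endomorphism exactly when the
$n$-torsion is rational, and in that case the Weil pairing gives
$n\mid q-1$. The identities (\ref{nu}) become
\[
  \nu=\alpha\bar\alpha=\frac{q+1-\pi-\bar\pi}{n^2},\qquad
  \alpha+\bar\alpha=\frac{q-1}{n}-n\nu .
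\]
So the integrality conditions are necessary, and they make $\alpha$
integral. Assume that they hold. Weil restrictions are excluded as before.
We therefore ask for a principally polarized surface in the class on which
$\alpha$ acts and which is not a polarized product. The condition
$\alpha\notin2\End$ plays no role.

A root of unity $\equiv1\bmod n$ equals $1$. As in Lemma~\ref{roots}, a
supersingular $A$ thus has $\pi^2=q$. Since $\sqrt q$ and $-\sqrt q$ are
not both $\equiv1\bmod n$, it even has $\pi\in\Z$. Then $\alpha$ acts on
every surface in the class, and \cite[Thm.~1.2]{HNR} yields the single
exception (d).

Suppose $f_A$ has no repeated root. The proof of
Proposition~\ref{squarefree} applies to $R=\Z[\nu,\alpha]$, with
$m=(t_1-t_2)/n^2$ and $\eta=(q+1-t_2)/n^2-\nu$; the sign of $\xi$ changes,
which is immaterial. It gives the required surface unless $m=1$. If $m=1$,
then $\eta$ is a nontrivial symmetric idempotent, and we get exception (a).

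If $A\sim E^2$ with $E$ ordinary, the proof of Proposition~\ref{typeI}
applies to $\cO=\Z[\alpha]$, still gluing along $2$-torsion. This order has
discriminant $(t^2-4q)/n^2$, which gives (b).

The remaining case is $s^2=4q$ with $t$ an integer prime to $p$. Here
$\rho=s/2\equiv1\bmod n$. Put $\theta=(\pi-\rho)/n$ and $d=(s-t)/n^2$. Then
$\alpha-\theta\in\Z$, and $\theta^2+nd\,\theta+\rho d=0$ on a curve of
trace $t$. The proof of Proposition~\ref{typeII}, without its last
paragraph, gives (c).
\end{proof}

\end{document}
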